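\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Zoll magnetic systems and zeros of Legendre derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\set}{\,|\,}
\newcommand{\proofend}{\hfill$\square$}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\begin{abstract}
A magnetic system on a closed surface is Zoll at a given speed if its
orbits of that speed form a circle fibration. We show that on the
two-sphere no finite number of Zoll speeds forces the curvature or the
magnetic function to be constant. For every $N$ we write down
real-analytic systems, arbitrarily close to the round sphere with a
constant field, which are Zoll at exactly $N$ speeds. These speeds are
given by the zeros of the derivative of a Legendre polynomial, and they
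become dense as $N$ grows. In the opposite direction, for almost every
pair of speeds we prove that the round sphere with a constant field has
only homogeneous real-analytic deformations which are Zoll at both. The
construction rests on the classical fact that a non-zero function on the
sphere can have zero integral over all caps of several different radii.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A magnetic system on a closed oriented surface is a pair $(g,\sigma)$ of a
Riemannian metric and a two-form. Writing $\sigma=b\,dA_g$, one calls $b$
the magnetic function. The orbits of the system are the solutions of
\begin{equation}\label{eqn-lorentz}
\nabla_{\dot\gamma}\dot\gamma=b(\gamma)\,J\dot\gamma,
\end{equation}
where $J$ is the rotation by $\pi/2$. An orbit has constant speed $s$, and
its geodesic curvature is $b/s$. Thus, unless $b\equiv0$, different speeds
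give different families of curves. The system is called {\em Zoll at speed
$s$} if, after a smooth change of time, its flow on $\{|v|_g=s\}$ is a free
circle action. We call a system {\em homogeneous} if both $b$ and the Gauss
curvature $K$ are constant. On the sphere the orbits of a homogeneous
system are circles, so that it is Zoll at every speed.

For $b\equiv 0$, non-homogeneous Zoll systems on the sphere go back to
O.~Zoll \cite{Z03}, and V.~Guillemin \cite{G76} showed that they are
abundant; see \cite{B78}. For $b\not\equiv0$, L.~Asselle and G.~Benedetti
\cite{AB21} found non-homogeneous systems on the torus which are Zoll at
one speed, and further ones were obtained by Asselle, Benedetti and
M.~Berti \cite{ABB24}. Recently J.~Bohr and G.\,P.~Paternain \cite{BP26}
constructed non-trivial examples by twistor methods, in particular on the
sphere. So one Zoll speed does not imply homogeneity.

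The situation changes if many speeds are imposed. Asselle and C.~Lange
\cite{AL20} proved that in positive genus a system which is Zoll at every
speed is homogeneous. Asselle and Benedetti \cite{AB22} proved that on any
closed oriented surface, a system with $b\not\equiv0$ which is Zoll along a
sequence of speeds tending to zero is homogeneous. In the same paper they
gave a non-homogeneous system on a flat torus which is Zoll along a
sequence of speeds tending to infinity.

These results leave open whether on the sphere two Zoll speeds, or some
larger finite number of them, already imply homogeneity when
$b\not\equiv0$. To our knowledge, no such non-homogeneous system with two
Zoll speeds was known on any closed surface other than the torus. A naive
count speaks for rigidity: up to diffeomorphisms a magnetic system on the
sphere consists of two functions, and each Zoll speed imposes one
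functional equation on them (cf.\ Lemma \ref{lemma-firstorder}). We show
that nevertheless no finite number is enough.

\begin{thm}\label{thm-intro}
For every $N\geq1$ there are real-analytic magnetic systems on $S^2$ with
the following properties: (i) they are Zoll at exactly $N$ speeds, and at
these speeds all orbits are simple closed curves, (ii) $K$ and $b$ are
positive, and neither of them is constant, (iii) they are arbitrarily
$C^\infty$-close to the unit sphere with $b\equiv1$.
\end{thm}

The systems are explicit. Let $z$ and $\theta$ be the height and the
longitude on the unit sphere, and put
\begin{equation}\label{eqn-system}
g_h=\frac{(1+h(z))^2}{1-z^2}\,dz^2+(1-z^2)\,d\theta^2,
\hspace{5mm}\sigma=d\theta\wedge dz.
\end{equation}
We take $h=\varepsilon(1-z^2)P_n'(z)$, where $P_n$ is the Legendre
polynomial of degree $n$. Then for small $\varepsilon\neq0$ the Zoll speeds
are precisely the positive solutions of
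$$P_n'\left(\frac1{\sqrt{1+s^2}}\right)=0.$$
For instance, $h=\varepsilon(1-z^2)(21z^4-14z^2+1)$ gives a system which is
Zoll exactly when $s^2=6\pm2\sqrt7$. The distribution of the zeros of $P_n$
yields the following

\begin{cor}\label{cor-intro}
Given finitely many non-empty open intervals in $(0,\infty)$, there are
non-homogeneous systems on $S^2$, arbitrarily $C^\infty$-close to the unit
sphere with $b\equiv1$, which have a Zoll speed in each of the intervals.
\end{cor}

In particular, the pairs of speeds at which the homogeneous system has a
non-trivial real-analytic Zoll deformation are dense. We also prove that
they are exceptional. Namely, once the first speed is fixed, such a
deformation can exist only for countably many values of the second speed
(Theorem \ref{thm-rigid}).

\vspace{2mm}

Let us describe the proof. In Section \ref{s-defeq} we check that
(\ref{eqn-system}) is a smooth system on the whole sphere for any $h>-1$
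vanishing at $\pm1$, and decide when two of these systems are isomorphic.
In Section \ref{s-how} we find all of their orbits, at all speeds. An orbit
is obtained by running along a round circle while turning the sphere about
its axis, the angle of the turn being the integral of $h\,d\theta$ along
the circle (Proposition \ref{prop-flow}). What matters is that this angle
is linear in $h$, and that one and the same one-form serves for every
speed. By Stokes' theorem the closing condition then says that $h'(z)$ has
zero integral over all caps of radius $\arctan s$. In Section
\ref{s-defect} we solve this equation by spherical harmonics. Section
\ref{s-rigid} treats deformations without any symmetry, and the results are
assembled in Section \ref{s-thms}.

Some comments on the origin of the ingredients are in order. For odd $h$,
the metrics $g_h$ are the classical Zoll metrics of revolution
\cite[Corollary 4.16]{B78}. That the closing condition of a symmetric
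magnetic system can become linear, when the magnetic flux is used as a
coordinate, was discovered for flat tori by Asselle and Benedetti
\cite{AB21,AB22}. Their example with infinitely many Zoll speeds comes from
the zeros of a Bessel function, and it is the closest predecessor of ours.
On the sphere the metric has to be changed together with the magnetic
function. The existence of non-zero functions with zero integral over all
caps of a suitable radius is the `freak theorem' of P.~Ungar \cite{U54}.
The averaging argument of Section \ref{s-rigid} is a standard one, which
for geodesics goes back to P.~Funk \cite{F13}. We do not classify all
systems with several Zoll speeds, and our construction does not apply in
genus at least two.

\vspace{3mm}
\noindent{\bf Notations and conventions.}
$S^2$ is the set of unit vectors $y=(y_1,y_2,z)\in\mathbf R^3$, with the
round metric $g_0$. From now on $\sigma=d\theta\wedge dz$ denotes its area
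form, which also fixes the orientation. We write $r_a$ for the rotation
about the $z$-axis by the angle $a$, and also for its differential, and we
put $\xi=\partial/\partial\theta$. To a speed $s>0$ we associate
$$R=\arctan s\in(0,\pi/2),\hspace{5mm}
c=\cos R=\frac1{\sqrt{1+s^2}}\in(0,1).$$
$D(p)$ is the closed round cap with center $p$ and radius $R$, and $C(p)$
is its oriented boundary. The Legendre polynomials are normalized by
$P_n(1)=1$. They satisfy
\begin{equation}\label{eqn-legendre}
\left((1-z^2)P_n'\right)'=-n(n+1)P_n,
\end{equation}
have the parity of $n$, and have $n$ simple zeros, all lying in $(-1,1)$.

\section{Defining equations of the magnetic systems and their curvature}
\label{s-defeq}

Let $\mathcal H$ be the convex set of smooth functions $h$ on $[-1,1]$
satisfying $h>-1$ and $h(\pm1)=0$. Any $h\in\mathcal H$ can be written as
$h=(1-z^2)k$ with $k$ smooth.

\begin{prop}\label{prop-smooth}
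For $h\in\mathcal H$, (\ref{eqn-system}) defines a smooth magnetic system
on $S^2$, which is real-analytic if $h$ is a polynomial. Its magnetic
function and Gauss curvature are
\begin{equation}\label{eqn-bK}
b=\frac1{1+h},\hspace{5mm}K=\frac{1+h-zh'}{(1+h)^3}.
\end{equation}
\end{prop}

\noindent Proof. We have
\begin{equation}\label{eqn-global}
g_h=g_0+k(z)\,(2+h(z))\,dz^2.
\end{equation}
Since $z$ is a real-analytic function on $S^2$, this tensor has the stated
regularity. It is positive definite off the poles by (\ref{eqn-system}),
and it equals $g_0$ at the poles, where $dz=0$. Its area form is
$(1+h)\sigma$, which gives $b$. Put $\rho=\sqrt{1-z^2}$. Off the poles,
\begin{equation}\label{eqn-frame}
e_1=\frac1\rho\,\frac{\partial}{\partial\theta},\hspace{5mm}
e_2=\frac{\rho}{1+h}\,\frac{\partial}{\partial z}
\end{equation}
is a positive orthonormal frame, and $e_2(\rho)=-z/(1+h)$. For a surface of
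revolution $K=-e_2(e_2(\rho))/\rho$, and this gives the second formula.
\proofend

\vspace{3mm}
We call two magnetic systems isomorphic if some diffeomorphism carries the
metric and the two-form of one of them to those of the other.

\begin{prop}\label{prop-isom}
The systems defined by $h_1,h_2\in\mathcal H$ are isomorphic if and only if
$h_2(z)\equiv h_1(z)$ or $h_2(z)\equiv h_1(-z)$.
\end{prop}

\noindent Proof. The map $(z,\theta)\mapsto(-z,-\theta)$ gives the
sufficiency. By (\ref{eqn-bK}), $b$ is constant only for $h=0$, so for the
necessity we may assume that $h_1$ and $h_2$ are non-zero.

Let $h\neq0$ and let $\eta$ be a Killing field of $g_h$ with $\eta(b)=0$.
On a band where $h'\neq0$ we have $\eta=f\xi$ for a function $f$. As $\xi$
is also a Killing field, the symmetric product of $df$ and $g_h(\xi,\cdot)$
vanishes, so $f$ is constant. A Killing field is determined by its
restriction to an open set, and hence $\eta$ is a constant multiple of
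$\xi$ on $S^2$.

It follows that an isomorphism $F$ carries $\xi$ to a multiple of $\xi$,
which must be $\pm\xi$ since the flow has least period $2\pi$. From
$F^*\sigma=\sigma$ and $\sigma(\xi,\cdot)=dz$ we get $F^*dz=\pm dz$. The
range of $z$ is $[-1,1]$, so $z\circ F=\pm z$. Comparing the magnetic
functions we obtain the claim.
\proofend

\section{How to find the orbits}\label{s-how}

Fix a speed $s>0$ and put $\Sigma=\{v\in TS^2\set |v|_{g_0}=s\}$. First we
recall the orbits of the homogeneous system $(g_0,\sigma)$. They have
geodesic curvature $1/s=\cot R$, so they are the circles $C(p)$. The orbit
with initial vector $v\in\Sigma\cap T_yS^2$ has the center
$$p(v)=c\,(y+y\times v),$$
and its least period is
$$T=\frac{2\pi\sin R}{s}=2\pi c.$$
The map $p:\Sigma\to S^2$ is $SO(3)$-equivariant, hence a surjective
submersion. We denote by $\Phi_t$ the flow of the homogeneous system on
$\Sigma$, by $X_0$ its generator, and by $\Xi$ the generator of the action
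of $r_a$ on $\Sigma$. Clearly $\Phi_t$ commutes with $r_a$.

Now let $h=(1-z^2)k\in\mathcal H$. The one-form
$$\alpha=h(z)\,d\theta=k(z)\,(y_1dy_2-y_2dy_1)$$
is smooth on $S^2$ and invariant under $r_a$. We regard it also as a
function on $\Sigma$. Define a smooth endomorphism of $TS^2$ by
$$\Lambda(v)=\frac{v+\alpha(v)\,\xi}{1+h}.$$
It fixes $\partial/\partial\theta$, divides $\partial/\partial z$ by $1+h$,
and is the identity at the poles. So it carries the frame (\ref{eqn-frame})
of $g_0$ to that of $g_h$, and it maps $\Sigma$ diffeomorphically onto
$\{|v|_{g_h}=s\}$. Let $X_h$ be the vector field on $\Sigma$ which
corresponds under $\Lambda$ to the generator of the flow of $(g_h,\sigma)$.

\begin{lemma}\label{lemma-field}
On $\Sigma$ we have $(1+h)X_h=X_0+\alpha\,\Xi$.
\end{lemma}

\noindent Proof. By continuity it is enough to work off the poles. Write
the velocity of an orbit of $(g_h,\sigma)$ as
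$$\dot\gamma=s\,(\cos\varphi\; e_1+\sin\varphi\; e_2).$$
Then $(z,\theta,\varphi)$ are coordinates on $\{|v|_{g_h}=s\}$, and
$\Lambda$ matches them with the corresponding coordinates for $h=0$. The
meridians are geodesics, so that
$$\langle\nabla_{e_2}e_1,e_2\rangle=0,\hspace{5mm}
\langle\nabla_{e_1}e_1,e_2\rangle=-\frac{e_2(\rho)}{\rho}
=\frac{z}{(1+h)\rho}.$$
Hence
$$\nabla_{\dot\gamma}\dot\gamma=
\left(\dot\varphi+\frac{sz\cos\varphi}{(1+h)\rho}\right)J\dot\gamma.$$
Since $b=1/(1+h)$, the equation (\ref{eqn-lorentz}) becomes
\begin{equation}\label{eqn-ode}
\dot z=\frac{s\rho\sin\varphi}{1+h},\hspace{5mm}
\dot\varphi=\frac1{1+h}\left(1-\frac{sz\cos\varphi}{\rho}\right),
\hspace{5mm}\dot\theta=\frac{s\cos\varphi}{\rho}.
\end{equation}
After multiplication by $1+h$, the first two right-hand sides are those for
$h=0$. The third exceeds the one for $h=0$ by $hs\cos\varphi/\rho$, which
is the function $\alpha$ on $\Sigma$. In these coordinates
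$\Xi=\partial/\partial\theta$, and the lemma follows.
\proofend

\vspace{3mm}
As $1+h>0$, the flow of $(1+h)X_h$ differs from the magnetic flow only by a
smooth change of time. It can be written down explicitly.

\begin{prop}\label{prop-flow}
The flow of $(1+h)X_h$ is
\begin{equation}\label{eqn-flow}
\Psi_t(v)=r_{a(t,v)}\,\Phi_t(v),\hspace{5mm}
a(t,v)=\int_0^t\alpha(\Phi_\tau(v))\,d\tau.
\end{equation}
\end{prop}

\noindent Proof. Since $X_0$ is invariant under the rotations, the
$t$-derivative of the right-hand side is
$$X_0(\Psi_t(v))+\alpha(\Phi_t(v))\,\Xi(\Psi_t(v)).$$
Since $\alpha$ is also invariant, $\alpha(\Phi_t(v))=\alpha(\Psi_t(v))$.
Now apply Lemma \ref{lemma-field}.
\proofend

\section{The closing defect and integrals over caps}\label{s-defect}

We keep $h\in\mathcal H$ and $s>0$ fixed.

\begin{definition}{\em
The {\em closing defect} is the smooth function $\delta$ on $S^2$ given by
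\begin{equation}\label{eqn-defect}
\delta(p)=\int_{C(p)}\alpha=-\int_{D(p)}h'(z)\,\sigma.
\end{equation}}
\end{definition}

The second equality is Stokes' theorem, because $d\alpha=-h'\sigma$. By
(\ref{eqn-flow}),
\begin{equation}\label{eqn-return}
a(mT,v)=m\,\delta(p(v)),\hspace{5mm}m\in\mathbf Z.
\end{equation}

\begin{lemma}\label{lemma-closed}
(i) If $p(v)$ is not a pole, the orbit of $\Psi_t$ through $v$ is periodic
if and only if $\delta(p(v))\in2\pi\mathbf Q$.
(ii) If $\delta\equiv0$, every orbit of $\Psi_t$ has least period $T$.
\end{lemma}

\noindent Proof. Suppose that $p(v)$ is not a pole and that $\Psi_t(v)=v$.
Since $\Phi_t$ does not move the center, (\ref{eqn-flow}) shows that
$r_{a(t,v)}$ fixes $p(v)$. Hence $a(t,v)\in2\pi\mathbf Z$. Then
$\Phi_t(v)=v$, so that $t\in T\mathbf Z$. In view of (\ref{eqn-return}),
the periods of $v$ are therefore exactly the numbers $mT$ with
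$m\,\delta(p(v))\in2\pi\mathbf Z$. This proves (i), and also (ii) for such
$v$.

It remains to prove (ii) when $p(v)=(0,0,\pm1)$. Then $C(p(v))$ is the
parallel $z=\pm c$, and $\Phi_t(v)=r_{\pm t/c}(v)$. So we have
$a(t,v)=\pm h(\pm c)\,t/c$. This is linear in $t$, and it vanishes at $t=T$
if $\delta\equiv0$. In that case $\Psi_t(v)=\Phi_t(v)$ for all $t$, and the
least period is again $T$.
\proofend

\vspace{3mm}
To compute $\delta$ we use the classical mean value formula: if $Y$ is a
spherical harmonic of degree $n$, then its mean over the circle with center
$p$ and radius $r$ is $P_n(\cos r)\,Y(p)$. Taking $r=R$ we get
\begin{equation}\label{eqn-circle}
\int_{C(p)}Y\,dl=2\pi\sin R\;P_n(c)\,Y(p).
\end{equation}
Integrating over $0\leq r\leq R$ and using (\ref{eqn-legendre}), we get for
$n\geq1$
\begin{equation}\label{eqn-cap}
\int_{D(p)}Y\,\sigma=2\pi\,Y(p)\int_c^1P_n(x)\,dx
=\frac{2\pi(1-c^2)P_n'(c)}{n(n+1)}\,Y(p).
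\end{equation}
Both transforms are averages of rotations, up to a constant factor. So they
are bounded on $L^2(S^2)$ and can be applied term by term to an expansion
in harmonics.

Since $h(1)=h(-1)$, the Legendre expansion of $h'$ has no constant term. We
write it as
\begin{equation}\label{eqn-expansion}
h'=\sum_{n\geq1}a_nP_n.
\end{equation}

\begin{prop}\label{prop-criterion}
The following conditions are equivalent: (i) $(g_h,\sigma)$ is Zoll at
speed $s$, (ii) all orbits of speed $s$ are periodic, (iii)
$a_nP_n'(c)=0$ for every $n\geq1$.
\end{prop}

\noindent Proof. The function $P_n(z)$ is a spherical harmonic of degree
$n$. Hence by (\ref{eqn-defect}) and (\ref{eqn-cap}) we have, in
$L^2(S^2)$,
\begin{equation}\label{eqn-series}
\delta(p)=-2\pi(1-c^2)\sum_{n\geq1}
\frac{a_nP_n'(c)}{n(n+1)}\,P_n(z(p)).
\end{equation}
Thus $\delta$ has mean zero, and (iii) is equivalent to $\delta\equiv0$. By
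Lemma \ref{lemma-closed} (ii) this implies (i), and (i) clearly implies
(ii). Assume (ii). By Lemma \ref{lemma-closed} (i), the continuous function
$\delta$ takes values in $2\pi\mathbf Q$ on the complement of the poles,
which is connected. So $\delta$ is constant. Having mean zero, it vanishes,
and we get (iii).
\proofend

\vspace{3mm}
We will need the following information about the zeros which occur here.

\begin{lemma}\label{lemma-zeros}
Let $n\geq1$. (i) $P_n'$ has exactly $\lfloor(n-1)/2\rfloor$ zeros in
$(0,1)$. (ii) Every open interval of length $3\pi/n$ in $(0,\pi/2)$
contains a number $R$ with $P_n'(\cos R)=0$.
\end{lemma}

\noindent Proof. By Rolle's theorem $P_n'$ has $n-1$ simple zeros, one
between any two consecutive zeros of $P_n$. They are symmetric about $0$,
which gives (i).

For (ii) put $\eta=\pi/(n+\frac12)$, and write the zeros of $P_n$ as
$\cos\vartheta_j$ with $0<\vartheta_1<\dots<\vartheta_n<\pi$. Bruns'
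inequalities \cite[Theorem 6.21.2]{S75} state that
$$(j-\tfrac12)\eta<\vartheta_j<j\eta.$$
So for $1\leq j\leq n-1$ the interval $I_j=((j-\frac12)\eta,(j+1)\eta)$
contains a zero of $P_n'(\cos R)$. Let $(x,x+3\pi/n)\subset(0,\pi/2)$, and
let $j\geq1$ be the least integer with $(j-\frac12)\eta\geq x$. Then
$(j+1)\eta<x+\frac52\eta<x+3\pi/n$. Hence $j\leq n-1$, and $I_j$ lies in
the given interval.
\proofend

\section{Deformations at a non-resonant pair of speeds}\label{s-rigid}

In this section no symmetry is assumed.

\begin{definition}{\em
A {\em Zoll deformation at speed $s$} is a smooth family $(g^t,\sigma^t)$
of magnetic systems on $S^2$, defined for $t$ in an interval about $0$ and
equal to $(g_0,\sigma)$ at $t=0$, such that every member is Zoll at speed
$s$, and such that the least period of an orbit of speed $s$ depends
smoothly on $t$ and on the initial point and direction.}
\end{definition}

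For a function $u$ on $S^2$ we denote by $u_n$ its component in the
spherical harmonics of degree $n$.

\begin{lemma}\label{lemma-firstorder}
Suppose that a Zoll deformation at speed $s$ has the form
$$g^t=\lambda(t)g_0+2t^mu\,g_0+O(t^{m+1}),\hspace{5mm}
\sigma^t=\mu(t)\sigma+t^mf\sigma+O(t^{m+1}),$$
where $m\geq1$, $u$ and $f$ are functions on $S^2$, and $\lambda$ and $\mu$
are smooth functions of $t$ with $\lambda(0)=\mu(0)=1$. Then
\begin{equation}\label{eqn-firstorder}
n(n+1)P_n(c)\,u_n=c\,P_n'(c)\,f_n\hspace{5mm}\mbox{for all }n\geq1.
\end{equation}
\end{lemma}

\noindent Proof. For an embedded loop $\gamma$ with the disk $D$ on its
left, put
$$\mathcal A^t(\gamma)=s\cdot{\rm length}_{g^t}(\gamma)-\int_D\sigma^t.$$
The critical points of $\mathcal A^t$ are the loops whose geodesic
curvature is the magnetic function divided by $s$, that is, the closed
orbits of speed $s$. Let $\mathcal B^t$ be the same functional for the
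homogeneous system $(\lambda(t)g_0,\mu(t)\sigma)$.

For $v\in\Sigma$, let $\gamma_{t,v}$ and $\beta_{t,v}$ be the closed orbits
of speed $s$ starting in the direction of $v$, for the given system and for
this homogeneous system respectively. The two equations of motion differ by
$O(t^m)$, and hence so do their solutions on bounded time intervals. The
two periods tend to $T$ as $t\to0$. When $\gamma_{t,v}$ closes up,
$\beta_{t,v}$ is therefore within $O(t^m)$ of its starting point, and since
its speed is $s>0$, the periods also differ by $O(t^m)$. So if we
parametrize both loops by $[0,1]$, they are $O(t^m)$-close in $C^1$. In
particular $\gamma_{t,v}$ is embedded for small $t$.

Since $\beta_{t,v}$ is a critical point of $\mathcal B^t$, we have
$\mathcal B^t(\gamma_{t,v})=\mathcal B^t(\beta_{t,v})+O(t^{2m})$. Expanding
$\mathcal A^t-\mathcal B^t$, we obtain
$$\mathcal A^t(\gamma_{t,v})=\mathcal B^t(\beta_{t,v})
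+t^m\left(s\int_{C(p(v))}u\,dl-\int_{D(p(v))}f\sigma\right)+O(t^{m+1}).$$
For fixed $t$, the loops $\gamma_{t,v}$ form a connected smooth family of
critical points of $\mathcal A^t$. So the left-hand side does not depend on
$v$, and the same holds for $\mathcal B^t(\beta_{t,v})$. Hence the
expression in parentheses is a constant function of $p$. By
(\ref{eqn-circle}), (\ref{eqn-cap}) and $s\sin R=(1-c^2)/c$, the vanishing
of its component of degree $n\geq1$ is (\ref{eqn-firstorder}).
\proofend

\begin{definition}{\em
Two speeds $s_1$ and $s_2$, with associated numbers $c_1$ and $c_2$, are
called {\em non-resonant} if
\begin{equation}\label{eqn-nonres}
P_n(c_1)\,c_2P_n'(c_2)\neq P_n(c_2)\,c_1P_n'(c_1)
\hspace{5mm}\mbox{for all }n\geq2.
\end{equation}}
\end{definition}

\begin{prop}\label{prop-rigid}
Let $(g^t,\sigma^t)$ be a Zoll deformation at each of two non-resonant
speeds. Then the oscillations over $S^2$ of its Gauss curvature and of its
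magnetic function are $O(t^m)$ for every $m$.
\end{prop}

\noindent Proof. We show by induction on $m\geq1$ that, after pulling back
by a smooth family of diffeomorphisms which starts at the identity,
\begin{equation}\label{eqn-induction}
g^t=\lambda(t)g_0+O(t^m),\hspace{5mm}\sigma^t=\mu(t)\sigma+O(t^m)
\end{equation}
for some $\lambda$ and $\mu$ with $\lambda(0)=\mu(0)=1$. This implies the
proposition, as the oscillations are unchanged by diffeomorphisms.

The case $m=1$ is trivial. Assume (\ref{eqn-induction}), and let $q$ be the
coefficient of $t^m$ in $g^t-\lambda(t)g_0$. Because $S^2$ has no non-zero
holomorphic quadratic differential, we can write $q=2ug_0+\mathcal L_Wg_0$
with a function $u$ and a vector field $W$. Pulling back by the flow of $W$
at time $-t^m$, we are in the situation of Lemma \ref{lemma-firstorder}.

For $n\geq2$ the equations (\ref{eqn-firstorder}) for $c_1$ and $c_2$ are
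independent by (\ref{eqn-nonres}), so $u_n=f_n=0$. For $n=1$ they give
$f_1=2u_1$. The gradient $V$ of the linear function $u_1$ satisfies
$$\mathcal L_Vg_0=-2u_1g_0,\hspace{5mm}\mathcal L_V\sigma=-2u_1\sigma.$$
So pulling back by the flow of $V$ at time $t^m$ removes both $u_1$ and
$f_1$. The constants $u_0$ and $f_0$ can be absorbed into $\lambda$ and
$\mu$. This gives (\ref{eqn-induction}) for $m+1$.
\proofend

\section{The main theorems}\label{s-thms}

For $n\geq3$ and real $\varepsilon$ we put
$$h_{n,\varepsilon}=\varepsilon\,(1-z^2)P_n'(z),$$
and we let $E_n$ be the open interval about $0$ of those $\varepsilon$ for
which $h_{n,\varepsilon}>-1$ on $[-1,1]$. We also put
$$S_n=\left\{s>0\ \Big|\ P_n'\left(1/\sqrt{1+s^2}\right)=0\right\}.$$
By Lemma \ref{lemma-zeros} (i), $S_n$ has $\lfloor(n-1)/2\rfloor$ elements.

\begin{thm}\label{thm-main}
Let $n\geq3$, $0\neq\varepsilon\in E_n$ and $h=h_{n,\varepsilon}$. Then the
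real-analytic system $(g_h,\sigma)$ has the following properties.
(i) It is Zoll at speed $s$ if and only if $s\in S_n$.
(ii) If $s\notin S_n$, the periodic orbits of speed $s$ fill a set of
measure zero.
(iii) The magnetic function is positive, and neither it nor the Gauss
curvature is constant.
(iv) As $\varepsilon\to0$, $g_h$ tends to $g_0$ in $C^\infty$. For small
$\varepsilon$ the curvature is positive, and all orbits with speed in $S_n$
are simple closed curves.
(v) Different values of $|\varepsilon|$ give non-isomorphic systems.
\end{thm}

\noindent Proof. By (\ref{eqn-legendre}) we have
$h'=-\varepsilon n(n+1)P_n$. So exactly one coefficient in
(\ref{eqn-expansion}) is non-zero, and (i) follows from Proposition
\ref{prop-criterion}.

The formula (\ref{eqn-series}) now reads
$$\delta(p)=2\pi\varepsilon\,(1-c^2)P_n'(c)\,P_n(z(p)).$$
If $s\notin S_n$, this is a non-constant polynomial in $z(p)$, so it lies
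in $2\pi\mathbf Q$ only for countably many values of $z(p)$. Since
$p:\Sigma\to S^2$ is a submersion, (ii) follows from Lemma
\ref{lemma-closed} (i).

Next, $h$ is a polynomial of degree $n+1$. Hence both functions in
(\ref{eqn-bK}) are rational functions of $z$ which tend to zero at
infinity. If one of them were constant on $[-1,1]$, it would vanish
identically. This is impossible, since $b>0$ and the integral of $K$ is
$4\pi$. Thus we get (iii).

The convergence in (iv) is clear from (\ref{eqn-global}), and it implies
$K>0$ for small $\varepsilon$. For $s\in S_n$, (\ref{eqn-flow}) shows that
the orbits, viewed as maps from $\mathbf R/T\mathbf Z$ to $S^2$, converge
in $C^1$ to the round circles, uniformly in $v\in\Sigma$. Embeddings form a
$C^1$-open set, $\Sigma$ is compact and $S_n$ is finite. So all these
orbits are embedded for small $\varepsilon$.

Finally, (v) follows from Proposition \ref{prop-isom}, because $\max|h|$ is
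proportional to $|\varepsilon|$.
\proofend

\vspace{3mm}
Taking $n=2N+1$ or $n=2N+2$ we obtain Theorem \ref{thm-intro}. In the
second case $h$ is odd, so that $g_h$ is in addition a Zoll metric
\cite[Corollary 4.16]{B78}. Since $s=\tan R$, Lemma \ref{lemma-zeros} (ii)
shows that $S_n$ meets any given non-empty open interval in $(0,\infty)$
for all large $n$. This proves Corollary \ref{cor-intro}.

Within the whole family (\ref{eqn-system}), the examples with $n=2N+1$
oscillate as little as possible:

\begin{cor}
If $0\neq h\in\mathcal H$, then $(g_h,\sigma)$ has only finitely many Zoll
speeds. If it has $N$ of them, then $h'$ changes sign at least $2N+1$
times. Equality holds for $h=h_{2N+1,\varepsilon}$.
\end{cor}

\noindent Proof. Let $n$ be the least index with $a_n\neq0$ in
(\ref{eqn-expansion}). By Proposition \ref{prop-criterion} and Lemma
\ref{lemma-zeros} (i), the number $N$ of Zoll speeds is at most $(n-1)/2$.
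So $h'$ is orthogonal to all polynomials of degree at most $2N$. If $h'$
had at most $2N$ sign changes, there would be a non-zero polynomial $Q$ of
degree at most $2N$ with $Qh'\geq0$, which is a contradiction. The last
claim holds because $P_{2N+1}$ has $2N+1$ simple zeros in $(-1,1)$.
\proofend

\vspace{3mm}
Our last result shows that the speeds at which the homogeneous system can
be deformed are necessarily special. Call a pair of distinct speeds
{\em flexible} if there is a real-analytic family of systems which is a
Zoll deformation at both speeds and which has a non-homogeneous member.

\begin{thm}\label{thm-rigid}
(i) The flexible pairs are dense in $(0,\infty)^2$.
(ii) A non-resonant pair is not flexible. In particular, for each $s_1$
there are at most countably many $s_2$ such that $(s_1,s_2)$ is flexible.
\end{thm}

\noindent Proof. The systems defined by $h_{n,\varepsilon}$ form a
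real-analytic family in $\varepsilon\in E_n$. For $s\in S_n$, the least
period of the magnetic orbit corresponding to $v\in\Sigma$ is
$$\int_0^T\left(1+h_{n,\varepsilon}(z(\Phi_\tau(v)))\right)d\tau$$
by Proposition \ref{prop-flow} and Lemma \ref{lemma-closed} (ii). This is
smooth in $(\varepsilon,v)$. So any two distinct elements of $S_n$ form a
flexible pair, and (i) follows from Lemma \ref{lemma-zeros} (ii).

Now take a real-analytic Zoll deformation at two non-resonant speeds, with
Gauss curvature $K^t$ and magnetic function $b^t$. For $y,y'\in S^2$, the
differences $K^t(y)-K^t(y')$ and $b^t(y)-b^t(y')$ are real-analytic in $t$.
By Proposition \ref{prop-rigid} they vanish to infinite order at $t=0$.
Hence they vanish identically, and every member is homogeneous.

It remains to count the resonant $s_2$ for a fixed $s_1$. Let $n\geq2$.
Since $c_1\neq0$ and the zeros of $P_n$ are simple, the numbers $P_n(c_1)$
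and $c_1P_n'(c_1)$ are not both zero. Since $P_n$ is not a monomial, the
polynomials $P_n(x)$ and $xP_n'(x)$ are linearly independent. So the
difference of the two sides of (\ref{eqn-nonres}) is a non-zero polynomial
in $c_2$. It has finitely many zeros for each $n$, and we obtain (ii).
\proofend

\begin{thebibliography}{99}

\bibitem{AB21}
L.~Asselle and G.~Benedetti,
{\em Integrable magnetic flows on the two-torus: Zoll examples and systolic
inequalities}, J. Geom. Anal. {\bf 31} (2021), 2924--2940.

\bibitem{AB22}
L.~Asselle and G.~Benedetti,
{\em Normal forms for strong magnetic systems on surfaces: trapping regions
and rigidity of Zoll systems}, Ergodic Theory Dynam. Systems {\bf 42}
(2022), 1871--1897.

\bibitem{ABB24}
L.~Asselle, G.~Benedetti and M.~Berti,
{\em Zoll magnetic systems on the two-torus: a Nash--Moser construction},
Adv. Math. {\bf 452} (2024).

\bibitem{AL20}
L.~Asselle and C.~Lange,
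{\em On the rigidity of Zoll magnetic systems on surfaces},
Nonlinearity {\bf 33} (2020), 3173--3194.

\bibitem{B78}
A.\,L.~Besse,
{\em Manifolds all of whose geodesics are closed},
Ergeb. Math. Grenzgeb. {\bf 93}, Springer, 1978.

\bibitem{BP26}
J.~Bohr and G.\,P.~Paternain,
{\em Zoll magnetic structures and ruled surfaces}, arXiv:2606.25173.

\bibitem{F13}
P.~Funk,
{\em \"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien},
Math. Ann. {\bf 74} (1913), 278--300.

\bibitem{G76}
V.~Guillemin,
{\em The Radon transform on Zoll surfaces},
Adv. Math. {\bf 22} (1976), 85--119.

\bibitem{S75}
G.~Szeg\H{o},
{\em Orthogonal polynomials}, 4th ed.,
Amer. Math. Soc. Colloq. Publ. {\bf 23}, 1975.

\bibitem{U54}
P.~Ungar,
{\em Freak theorem about functions on a sphere},
J. London Math. Soc. {\bf 29} (1954), 100--103.

\bibitem{Z03}
O.~Zoll,
{\em Ueber Fl\"achen mit Scharen geschlossener geod\"atischer Linien},
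Math. Ann. {\bf 57} (1903), 108--133.

\end{thebibliography}

\end{document}
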